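\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sig}{\operatorname{sig}}

\title{\scshape Almost Reducing Projections and Real Rank Zero for Uniform Roe Algebras in Asymptotic Dimensions One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

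\begin{document}
\maketitle

\begin{abstract}
We prove that the uniform Roe algebra of a bounded geometry space of asymptotic dimension at most one has real rank zero. For the integers, this answers a question of Li and Willett. The proof uses the almost reducing projections that can be extracted from Lin's theorem. It also shows that every $C^\ast$-algebra of complexity rank at most one has real rank zero, which Jaime and Willett had proved for simple algebras.

We then show that the converse is false, by constructing a space of asymptotic dimension two whose uniform Roe algebra has real rank zero. The converse does hold for uniform Roe algebras of hyperbolic groups and for Roe algebras of finitely presented groups: these have real rank zero exactly when the group is virtually free.
\end{abstract}

\section{Introduction}

By Lin's theorem (\cite{Lin}), two almost commuting self-adjoint matrices are close to two commuting ones, uniformly in the dimension. We will use the following form of it. Throughout, $Const.$ denotes a universal constant.

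\begin{thm}[\cite{KS}]\label{Lin}
If $A,B$ are self-adjoint elements of a finite von Neumann algebra, then that algebra contains commuting self-adjoint $A',B'$ with
\[\|A'-A\|,\ \|B'-B\|\le Const.\,\|[A,B]\|^{1/2}.\]
\end{thm}

Building on arguments of Voiculescu (\cite{V}) and Davidson (\cite{Da}), Herrera (\cite{He}) characterized pairs that are near commuting pairs in terms of projections. These projections lie between two spectral projections of the first operator and almost commute with the second. He used them to impose symmetries on the commuting approximants; see also \cite{He2,DHK} for almost commuting unitaries. We apply these projections to a problem in coarse geometry.

A metric space $X$ has \emph{bounded geometry} if, for each $r$, its closed $r$-balls have at most $n_r<\infty$ points. An operator on $\ell^2(X)$ has \emph{propagation} at most $r$ if its $(x,y)$ entry vanishes whenever $d(x,y)>r$. The \emph{uniform Roe algebra} $C_u^\ast(X)$ is the norm closure of the bounded operators of finite propagation. The \emph{Roe algebra} $C^\ast(X)$ is defined in the same way on $\ell^2(X,\ell^2)$, with compact entries. A unital $C^\ast$-algebra has \emph{real rank zero} if each self-adjoint element is a limit of invertible self-adjoint elements. For a non-unital algebra, one asks this of the unitization.

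We write $\asdim X\le n$ if, for each $L$, the space is covered by $n+1$ families, each consisting of uniformly bounded sets that are more than $L$ apart. Li and Willett (\cite{LW}) proved that $C_u^\ast(X)$ has stable rank one exactly when $\asdim X=0$. They showed that real rank zero holds in that case and fails when $\Z^2$ coarsely embeds in $X$. They asked whether $C_u^\ast(\Z)$ has real rank zero, and left open whether real rank zero also characterizes asymptotic dimension zero.

Jaime and Willett (\cite{JW}) studied an abstract form of the problem, using the complexity rank of \cite{WY} (Definition \ref{rank}). They proved that simple separable unital algebras of complexity rank at most one, or even of weak complexity rank at most one, have real rank zero. They left the non-simple case open.

The paper has three parts. Sections \ref{cutting} and \ref{one} treat dimension one. Sections \ref{surface} and \ref{two} construct an example in dimension two. Section \ref{groups} gives the converse for groups. The following example shows the idea of the first part.

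\begin{example}
Let $H$ be a self-adjoint band matrix on $\ell^2(\Z)$. Deleting the entries that cross a point of $\Z$ cuts $H$ in two, but this is a large perturbation. Instead, let $h$ be a function that rises slowly from $0$ to $1$ across a long window. Lin's theorem on this window gives a projection that almost commutes with $H$, equals $1$ to the left of the window, and equals $0$ to its right. Cutting with such projections in regularly spaced windows is a small perturbation. It leaves a direct sum of finite matrices, whose eigenvalues can be moved away from $0$.
\end{example}

Our results are as follows.

\begin{thm}\label{A}
\begin{enumerate}[label=(\roman*)]
\item If $X$ has bounded geometry and $\asdim X\le1$, then $C_u^\ast(X)$ and $C^\ast(X)$ have real rank zero.
\item Every unital $C^\ast$-algebra of complexity rank at most one has real rank zero.
\end{enumerate}
\end{thm}

Part (ii) is false for weak complexity rank (Example \ref{weak}). Part (i) suggests that real rank zero might characterize asymptotic dimension at most one. It does not.

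\begin{thm}\label{B}
There is a bounded geometry metric space $X$ with $\asdim X=2$ such that $C_u^\ast(X)$ has real rank zero.
\end{thm}

\begin{thm}\label{G}
Let $\Gamma$ be a finitely presented group with a word metric. Then $C^\ast(X)$, for $X$ the metric space underlying $\Gamma$, has real rank zero if and only if $\Gamma$ is virtually free. If $\Gamma$ is hyperbolic, the same equivalence holds for $C_u^\ast(X)$.
\end{thm}

\begin{remark}
The space in Theorem \ref{B} is a large-scale version of Pontryagin's surface (\cite{Po}), built by substituting for triangles as in Williams's construction (\cite{Wi}). Dranishnikov (\cite{Dr}) used constructions of this kind in asymptotic dimension theory. Theorem \ref{G} uses the failure of projections to lift, as does the result for $\Z^2$ in \cite{LW}. We detect this failure with the winding number of Exel and Loring (\cite{EL}).

We do not obtain a geometric characterization of real rank zero for all spaces. We also do not decide whether hyperbolicity is needed in Theorem \ref{G}.
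\end{remark}

\section{Almost Reducing Projections and Nearby Invertible Elements}\label{cutting}

We write $E_\Omega(A)$ for spectral projections and $\bS$ for the unit circle. Functions on a set act on its $\ell^2$ space by multiplication, and $\chi$ denotes an indicator function. The notation $a\in_\delta\cC$ means $\dist(a,\cC)<\delta$.

We use the following facts from \cite{BP}. Von Neumann algebras have real rank zero. Real rank zero passes to corners, quotients, matrix algebras and closures of directed unions. Projections lift from quotients of real rank zero algebras.

The first lemma combines Theorem \ref{Lin} with a one-sided case of \cite[Lemma 6.8]{He}. We include its short proof.

\begin{lemma}\label{cut}
Let $h,B$ be self-adjoint elements of a finite von Neumann algebra $\cE$, with $0\le h\le1$ and $\|B\|\le1$. There is a projection $F\in\cE$ with
\[E_{[0,1/3]}(h)\le F\le E_{[0,2/3)}(h),\qquad \|[F,B]\|\le Const.\,\|[h,B]\|^{1/2}.\]
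\end{lemma}

\begin{proof}
Take commuting $h',B'$ within $\eta=Const.\|[h,B]\|^{1/2}$ of $h,B$. Put
\[F'=E_{(-\infty,1/2]}(h'),\quad P=E_{[0,1/3]}(h),\quad Q=E_{[2/3,1]}(h),\quad R=1-P-Q.\]
The Davis--Kahan inequality gives $\|(1-F')P\|,\|F'Q\|\le6\eta$. So the positive contraction $Z=P+RF'R$ is within $Const.\,\eta$ of $F'$, and its spectrum is within $Const.\,\eta$ of $\{0,1\}$. Thus $F=E_{(1/2,1]}(Z)$ satisfies $P\le F\le1-Q$ and $\|F-F'\|\le Const.\,\eta$. Since $F'$ commutes with $B'$, the estimate follows.
\end{proof}

\begin{defn}
Let $H$ belong to a unital $C^\ast$-algebra $\A$. A \emph{$\delta$-decomposition} of $H$ consists of $C^\ast$-subalgebras $\cC,\cD,\cE$ containing $1_\A$ and a positive contraction $h\in\cE$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\|[h,H]\|<\delta$;
\item $hH\in_\delta\cC$, $(1-h)H\in_\delta\cD$ and $h(1-h)H\in_\delta\cE$;
\item $e\in_\delta\cC$ and $e\in_\delta\cD$ for every contraction $e\in\cE$.
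\end{enumerate}
\end{defn}

\begin{prop}\label{glue}
For each $\varepsilon>0$ there is a $\delta>0$ with the following property. Suppose that a self-adjoint contraction $H$ in a unital $C^\ast$-algebra $\A$ has a $\delta$-decomposition whose three algebras are isomorphic to finite von Neumann algebras. Then $H$ is within $\varepsilon$ of an invertible self-adjoint element of $\A$.
\end{prop}

\begin{proof}
Suppose that $H_n\in\A_n$ are counterexamples, with $1/n$-decompositions $\cC_n,\cD_n,\cE_n,h_n$. Let $H,h,\cC,\cD,\cE$ be the images of the corresponding sequences and products in $\prod\A_n/\bigoplus\A_n$. Then $h\in\cE\subset\cC\cap\cD$ and $[h,H]=0$. For $f\in C[0,1]$, polynomial approximation shows that $f(h)H$ belongs to $\cC$ if $f(0)=0$, to $\cD$ if $f(1)=0$, and to $\cE$ if both hold.

Choose nonnegative continuous functions with $\psi_0+\psi+\psi_1=1$ and $\psi(0)=\psi(1)=0$, where $\psi_0$ is supported in $[0,1/4]$ and $\psi_1$ in $[3/4,1]$. Lift $\psi(h)H$ to self-adjoint contractions $B_n\in\cE_n$. Then $\|[h_n,B_n]\|\to0$. Applying Lemma \ref{cut} for each $n$ gives a projection $F\in\cE$ with
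\[[F,\psi(h)H]=0,\qquad F\psi_0(h)=\psi_0(h),\qquad F\psi_1(h)=0.\]
The last two identities imply that $F$ commutes with $\psi_0(h)H$ and $\psi_1(h)H$. Hence $F$ commutes with $H$. Moreover,
\begin{align*}
FH&=F(1-\psi_1(h))H\in F\cD F,\\
(1-F)H&=(1-F)(1-\psi_0(h))H\in(1-F)\cC(1-F).
\end{align*}
Both corners have real rank zero, since $\cC$ and $\cD$ are quotients of von Neumann algebras. So $H$ is within $\varepsilon/2$ of an invertible self-adjoint element. For large $n$, the $n$th term of a self-adjoint lift of this element is invertible and within $\varepsilon$ of $H_n$. This is a contradiction.
\end{proof}

\section{Complexity Rank One and Asymptotic Dimension One}\label{one}

\begin{defn}[\cite{WY,JW}]\label{rank}
A unital $C^\ast$-algebra $\A$ has \emph{complexity rank at most one} if, for every $\delta>0$, the elements of any finite subset have a common $\delta$-decomposition by locally finite dimensional algebras. For \emph{weak complexity rank at most one}, one takes $h\in\A$ and omits all the conditions involving $\cE$.
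\end{defn}

For $\nu:X\to\{0,1,2,\dots\}$, let $C_u^\ast(X,\nu)$ be the closure of the bounded finite propagation operators on $\bigoplus_x\C^{\nu(x)}$. Up to isomorphism, these are the corners of $C^\ast(X)$ given by projections $\bigoplus_xp_x$ with each $p_x$ of finite rank. By bounded geometry, these corners form a directed family with dense union. If $\nu$ is bounded, then $C_u^\ast(X,\nu)$ is a corner of a matrix algebra over $C_u^\ast(X)$.

Suppose that $G$ has propagation at most $r$ and entries of norm at most $1$. The Schur test gives
\begin{equation}\label{Schur}
\|[f,G]\|\le n_r\sup\{|f(x)-f(y)|:G_{xy}\ne0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
(i) It suffices to approximate a self-adjoint contraction $H\in C_u^\ast(X,\nu)$ of finite propagation $r$. For $L>r$, cover $X$ by two families $\mathcal U_0,\mathcal U_1$, each consisting of uniformly bounded sets more than $10L$ apart. Put
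\[h(x)=\min\Big(1,\ \tfrac1L\dist\big(x,\textstyle\bigcup\mathcal U_0\big)\Big).\]
Let $\mathcal P_i$ be the partition of $X$ into the $2L$-neighborhoods of the members of $\mathcal U_i$ and singletons. Let $\cD$ and $\cC$ be the algebras of all bounded operators that are block diagonal for $\mathcal P_0$ and $\mathcal P_1$, respectively. These algebras and $\cE=\cC\cap\cD$ are products of matrix algebras contained in $C_u^\ast(X,\nu)$.

We have $h\in\cE$, $hH\in\cC$, $(1-h)H\in\cD$ and $h(1-h)H\in\cE$. Also $\|[h,H]\|\le n_rr/L$ by (\ref{Schur}). So Proposition \ref{glue} applies when $L$ is large.

(ii) Take a $\delta$-decomposition of a self-adjoint contraction by locally finite dimensional algebras. Replace $\cE$ by a sufficiently large finite dimensional subalgebra and move $h$ into it. Its unit ball is compact, so we can then replace $\cC$ and $\cD$ by finite dimensional subalgebras as well. This gives a $2\delta$-decomposition, and Proposition \ref{glue} applies.
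\end{proof}

The next consequence removes the restriction to finitely many minimal subsets under which such crossed products were treated in \cite{BNS}.

\begin{corollary}
If $\sigma$ is a homeomorphism of a zero-dimensional compact metric space $Y$ with no periodic points, then $C(Y)\rtimes_\sigma\Z$ has real rank zero.
\end{corollary}

\begin{proof}
Let $V$ be the implementing unitary. If a clopen set $W$ meets all orbits with uniformly bounded gaps, then $\A_W=C^\ast(C(Y),V\chi_{Y\setminus W})$ is a finite direct sum of matrix algebras over zero-dimensional spaces. So it is locally finite dimensional.

The marker lemma provides such a $W$ with gaps of at least $8N$. Put $W'=\sigma^{4N}(W)$, and let $d(y)$ be the distance from $y$ to $W$ along its orbit. Let $h=\min(1,\max(0,d/N-1))$. For any fixed polynomial in $V^{\pm1}$ with coefficients in $C(Y)$, the data $\A_W,\A_{W'},\A_{W\cup W'},h$ form a $\delta$-decomposition once $N$ is large. Now use Theorem \ref{A}(ii).
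\end{proof}

\begin{example}\label{weak}
Weak complexity rank at most one does not imply real rank zero. Let $J$ be a stable Kirchberg algebra with $K_1(J)\ne0$. The corona $M(J)/J$ is properly infinite and its $K_0$ group is $K_1(J)$. So it contains a projection $p$ whose image under the exponential map is nonzero. Let $\A_0\subset M(J)$ be the preimage of $\C p+\C(1-p)$, and put $\A=\A_0\otimes\cO_\infty$. Tensoring with $\cO_\infty$ preserves $K$-theory, so $p\otimes1$ does not lift. Thus $\A$ does not have real rank zero.

Since $\cO_\infty\cong\cO_\infty^{\otimes\infty}$, it suffices to weakly decompose finite sets of elements $x\otimes1$ in $\A\otimes\cO_\infty$. We take $h=1\otimes k$, where $k$ is positive with spectrum $[0,1]$. As $1-k$ has the same spectrum, we need only approximate the elements $x\otimes k$ in a finite dimensional subalgebra. Up to approximate unitary equivalence, $k=1\otimes k'$ in a non-unital copy of $\cO_2\otimes\cO_2$ in $\cO_\infty$, where $k'$ has spectrum $[0,1]$.

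The algebra $\A$ has the same ideal lattice as the AF algebra $\mathcal F=\mathcal K+\C q+\C(1-q)$, where $q$ has infinite rank and corank. Separable nuclear unital $\cO_2$-stable algebras are classified by their ideal lattices (Kirchberg; see \cite{Ga}), so $\A\otimes\cO_2\cong\mathcal F\otimes\cO_2$. It remains to treat finitely many elements $y\otimes k'$ of $\cO_2\otimes\cO_2\cong\cO_2$. They lie in a copy of the cone over $\cO_2$. The unitized cone has another unital embedding in $\cO_2$ that factors through an AF algebra (\cite{Oz}). Any two of its unital embeddings in $\cO_2$ are approximately unitarily equivalent (\cite{KP}), which gives the required approximation.
\end{example}

\section{A Coarse Pontryagin Surface}\label{surface}

We now build the space for Theorem \ref{B}. It consists of surfaces carrying long non-orientable tails at every scale.

A \emph{colored surface} is a finite triangulated surface, possibly with boundary, whose vertices have colors $0,1,2$, with adjacent vertices colored differently. The colors identify each triangle with a standard triangle $\Delta$. We use the path metric in which all triangles are equilateral of side $1$.

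The subdivision $\Sigma^{(m)}$ cuts each triangle of $\Sigma$ into $m^2$ congruent triangles. We color it by fixing a coloring of $\Delta^{(m)}$ and copying it to each triangle.

\begin{defn}
Let $B$ be $\Delta^{(4)}$ with the interior of its central triangle removed. We choose the coloring so that the central vertex nearest to corner $j$ has color $j$.

Let $M$ be a barycentrically subdivided projective plane with the interiors of two disjoint triangles removed. It is a colored surface. We call its two boundary circles the entrance and the exit.

The surface $T_N$ is formed from $B$ and copies $M_{-1},M_0,\dots,M_{9N}$ of $M$. Glue the entrance of $M_{-1}$ to the inner boundary of $B$, glue each exit to the next entrance, and close the last exit with a triangle, the \emph{cap}. All gluings preserve colors.
\end{defn}

The boundary of $T_N$ is a subdivision of $\partial\Delta$. For a colored surface $\Sigma$, let $\Sigma[T_N]$ be the colored surface obtained by replacing each triangle with $T_N$. There is a map $T_N\to\Delta$ that is the identity on $B$ and sends every other triangle to the central triangle according to its colors. It induces a $1/4$-Lipschitz \emph{collapsing map} $\Sigma[T_N]\to\Sigma$. The preimage of a triangle is exactly its copy of $T_N$.

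Starting from $\Sigma_0=\Delta$, define recursively
\begin{gather*}
N_m=m^2\cdot\#\{\text{triangles of }M\}\cdot\#\{\text{vertices of }\Sigma_{m-1}\},\\
\Phi_m(\Sigma)=\Sigma[T_{N_m}]^{(m)},\qquad \Sigma_m=\Phi_1\circ\Phi_2\circ\cdots\circ\Phi_m(\Delta).
\end{gather*}
Note that $\Phi_1\circ\cdots\circ\Phi_m$ replaces each triangle by a copy of $\Sigma_m$.

Let $X_k$ be the vertex set of $\Sigma_k$, with the edge metric. Let $X=\bigsqcup_{k\ge1}X_k$, where points of $X_k$ and $X_l$ are at distance $k+l+\operatorname{diam}X_k+\operatorname{diam}X_l$ for $k\ne l$.

\begin{lemma}\label{dim}
The space $X$ has bounded geometry and $\asdim X=2$.
\end{lemma}

\begin{proof}
Substitution and subdivision do not change the number of triangles at an old vertex. At a new vertex this number has a universal bound. So $X$ has bounded geometry.

For $k\ge m$, the collapsing map $\Sigma_k\to\Phi_{m+1}\circ\cdots\circ\Phi_k(\Delta)$ is $4^{-m}$-Lipschitz, and the preimages of triangles are copies of $\Sigma_m$. The target is covered by three families with a universal positive separation: neighborhoods of the vertices, of the middles of the edges, and of the middles of the triangles. Pull these back for large $m$, and treat finitely many of the $X_k$ as one bounded set. This gives $\asdim X\le2$.

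Suppose that $\asdim X\le1$. Then $X$ is partitioned into uniformly bounded sets that form two families, with distinct members of a family more than $1$ apart. For large $k$, each member meeting $X_k$ has a very small image under $\Sigma_k\to\Delta$. Label all its points by an index $j$ such that the $j$th barycentric coordinate is positive on this image.

The label $j$ does not occur on the side of $\partial\Sigma_k$ opposite corner $j$. So an odd number of boundary edges have labels $\{0,1\}$. Each interior edge lies in two triangles, so Sperner's parity argument gives a triangle with three different labels. Its vertices lie in three different members, two of which are in the same family. This is a contradiction.
\end{proof}

We will need three functions on $T_N$. The \emph{depth} $t$ equals $-1$ on $B$, $i$ on the entrance of $M_i$, and $i+1$ on its exit. It equals $i+\frac12$ at the other vertices of $M_i$ and is affine on triangles.

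On the boundary of a colored triangle, let $\theta$ be the constant speed homeomorphism onto $\bS$ sending vertex $j$ to $e^{2\pi ij/3}$. Since $M$ is non-orientable, $H^2(M,\partial M;\Z)=\Z/2$. So a map $\partial M\to\bS$ extends over $M$ whenever the sum of its two degrees is even. We may therefore fix Lipschitz maps $u_M,v_M:M\to\bS$ with
\begin{equation}\label{uv}
(u_M,v_M)=(\theta,\theta^2)\text{ on the entrance},\qquad (u_M,v_M)=(\theta,1)\text{ on the exit}.
\end{equation}

Define $u$ off the interior of the cap as follows. On each $M_i$ it is $u_M$. On $B$ it is radial projection onto $\partial\Delta$ followed by $\theta$.

Finally, for a chosen piece $M_i$, let $v$ equal $u^2$ before that piece, $v_M$ on it, and $1$ after it. The functions $t,u,v$ are $\Lambda$-Lipschitz on each triangle of their domains, for a universal $\Lambda\ge1$. Here $\bS$ has the arc length metric.

\section{Real Rank Zero in Asymptotic Dimension Two}\label{two}

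The function $u$ cannot be extended continuously over a tail, but $u^2$ can. The next lemma uses this to extend $u$ as a unitary matrix. The obstruction to doing so is an integer, and the existence of $v$ shows that twice this integer is zero.

\begin{lemma}\label{crosscap}
Let $Y$ be a finite set with functions $s:Y\to\R$ and $u,v:Y\to\bS$, where $v=u^2$ on $\{s\le4\}$ and $v=1$ on $\{s\ge5\}$. Let $G$ be a self-adjoint contraction on $\ell^2(Y)$. Suppose that
\[\|(G^2-1)\chi_{3<s<6}\|\le\delta,\]
and that $G$ has commutator of norm at most $\delta$ with $u$, with $v$, and with $\min(1,\max(0,s-j))$ for $j=3,4,5$.

If $\delta$ is less than a universal constant, then there is a unitary $U$ on $\ell^2(Y)$ that acts as $u$ on $\ell^2\{s\le3\}$, acts as $1$ on $\ell^2\{s\ge6\}$, and satisfies $\|[U,G]\|\le Const.\sqrt\delta$.
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to $Const.\sqrt\delta$ in norm. Lemma \ref{cut} gives projections with
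\[\chi_{s\le j}\le F_j\le\chi_{s<j+1},\qquad [F_j,G]\approx0,\qquad j=3,4,5.\]
The projections $F_{j,a}=u^aF_ju^{-a}$, for $a=0,1,2$, have the same properties.

Let $P\le\chi_{3<s<6}$ be a projection with $[P,G]\approx0$. Then $(PGP)^2\approx P$, so the eigenvalues of $PGP$ on the range of $P$ are near $\pm1$. Let $\sig(P)$ be the signature of this matrix. Small perturbations do not change the signature. Hence $\sig$ is additive on orthogonal pairs of such projections, and is invariant under conjugation by $u$ and by $v$.

Put $\alpha(a)=\sig(F_4-F_{3,a})$ and $\beta(b)=\sig(F_{5,b}-F_4)$, so that
\[\sig(F_{5,b}-F_{3,a})=\alpha(a)+\beta(b).\]
Conjugating by $u$ gives $\alpha(a+1)+\beta(1)=\alpha(a)+\beta(0)$ for $a=0,1$. Therefore
\[\alpha(2)-\alpha(0)=2\big(\alpha(1)-\alpha(0)\big).\]
On the other hand, $F_j-\chi_{s\le j}$ is supported in $\{j<s<j+1\}$, so $vF_3v^\ast=F_{3,2}$ and $vF_5v^\ast=F_5$. Thus $\alpha(2)=\alpha(0)$, and hence $\alpha(1)=\alpha(0)$.

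The projections $P=F_5-F_3$ and $P'=F_5-F_{3,1}$ now have equal ranks and equal signatures. Choose a partial isometry $W$ from $P$ to $P'$ that matches the positive subspaces of $PGP$ and $P'GP'$, and also their negative subspaces. Then $WG\approx GW$. The required unitary is
\[U=uF_3+W+(1-F_5).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $X$ be the space of Lemma \ref{dim}. Let $H\in C_u^\ast(X)$ be a self-adjoint contraction of propagation at most $r$, and let $0<\varepsilon<1$. We will find an invertible self-adjoint element within $5\varepsilon$ of $H$.

\medskip
\noindent\underline{Step 1}: Choice of scale.

Let $\delta>0$ be small, in a way that depends only on $\varepsilon$ and is specified in Step 4. Put $g(\lambda)=\lambda/\max(|\lambda|,\varepsilon/2)$. Choose a real polynomial $q$ with $|q|\le1$ and $|q-g|\le\delta$ on $[-1,1]$, and let $R=r\deg q$. Choose $m$ so that
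\begin{equation}\label{scale}
\Lambda R/m<1/10,\qquad n_R\Lambda R/m\le\varepsilon\delta/2.
\end{equation}
The part of $H$ on $\bigcup_{k<m}X_k$ is a finite direct summand. It can be made invertible by an arbitrarily small change, so we omit it from now on.

For $k\ge m$, put $\Sigma=\Phi_{m+1}\circ\cdots\circ\Phi_k(\Delta)$ and $T=T_{N_m}$. Collapsing gives a $1/m$-Lipschitz map $p:\Sigma_k\to\Sigma[T]$. The copies of $t$ and $u$ agree along the edges of $\Sigma$, and we pull them back by $p$. Along an edge path of length at most $R$ in its domain, each of $t,u,v$ changes by at most $\Lambda R/m$.

Each copy of $T$ determines the following finite subsets of $X$:
\begin{itemize}
\item its \emph{tail} $\{t>-1\}$;
\item its \emph{neck} $\{-1<t\le0\}$;
\item its \emph{stretches} $\{9i<t<9i+9\}$, for $0\le i<N_m$. On a stretch we write $s=t-9i$.
\end{itemize}
The tails have uniformly bounded diameter. A neck lies over $M_{-1}$, so it has at most $N_m$ points by the definition of $N_m$.

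Call a stretch \emph{gapped} if $\|H\xi\|\ge\varepsilon\|\xi\|$ for all $\xi$ supported in its subset $\{1\le s\le8\}$. Let $X'$ be obtained by deleting every tail that has no gapped stretch. Let $K$ be the compression of $H$ to $\ell^2(X')$.

\medskip
\noindent\underline{Step 2}: Removing the tails with no gapped stretch.

We claim that it suffices to find an invertible self-adjoint $K'\in C_u^\ast(X')$ with $\|K'-K\|\le2\varepsilon$.

Each stretch of a deleted tail has a unit vector $\xi$ supported in $\{1\le s\le8\}$ with $\|H\xi\|<\varepsilon$. In each such tail, choose as many of these vectors as there are points in the neck, using distinct stretches. Let $Q$ project onto the closed span of all the chosen vectors. The vectors $H\xi$ have disjoint supports, so $\|HQ\|\le\varepsilon$.

Write $\ell^2(X)=\ell^2(X')\oplus\mathcal H_1\oplus\mathcal H_2\oplus\operatorname{ran}Q$, where $\mathcal H_2$ is spanned by the necks of the deleted tails and $\mathcal H_1$ is the remaining part of those tails. Choose a unitary $W:\mathcal H_2\to\operatorname{ran}Q$ that preserves each tail.

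The operator $H$ has no entries that jump across a neck. So its block between $\mathcal H_1$ and $\ell^2(X')$ is zero, and its compression to $\mathcal H_1$ is a direct sum of finite matrices, one for each tail. Move their eigenvalues out of $(-\varepsilon,\varepsilon)$, by at most $\varepsilon$, to obtain $K_1'$. Define
\[H'=\begin{pmatrix}K'&0&\ast&0\\0&K_1'&\ast&0\\ \ast&\ast&\ast&\varepsilon W^\ast\\0&0&\varepsilon W&0\end{pmatrix},\]
where the starred blocks are those of $H$. Then $H'$ is self-adjoint and belongs to $C_u^\ast(X)$.

Erasing the last row and column of $H$ costs at most $2\varepsilon$. Inserting $W$ costs $\varepsilon$, and changing the first two diagonal blocks costs $2\varepsilon$. Thus $\|H'-H\|\le5\varepsilon$.

In the equation $H'\xi=\eta$, the last row determines the third component of $\xi$. The first two rows then determine the first two components, and the third row determines the last. So $H'$ is invertible, which proves the claim.

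\medskip
\noindent\underline{Step 3}: Extending $u$ over the remaining tails.

Let $G=q(K)$, a self-adjoint contraction of propagation at most $R$. Choose one gapped stretch $Y$ in each remaining tail.

For such a $Y$, let $\rho$ be the piecewise linear function of $s$ that is $1$ on $[2,7]$ and $0$ outside $(1,8)$, extended by zero to $X'$. Put $E=E_{(-\varepsilon/2,\varepsilon/2)}(K)$. Since $K\rho=H\rho$ and $Y$ is gapped,
\[\varepsilon\|\rho E\|\le\|K\rho E\|\le\frac\varepsilon2\|\rho E\|+\|[K,\rho]\|.\]
By (\ref{Schur}) and (\ref{scale}), this gives $\|\rho E\|\le\delta$. As $1-g^2$ vanishes outside $(-\varepsilon/2,\varepsilon/2)$, it follows that $\|(G^2-1)\rho\|\le3\delta$.

The compression $G_Y$ of $G$ to $\ell^2(Y)$ satisfies $G_Y^2\chi_{3<s<6}=G^2\chi_{3<s<6}$, by finite propagation. Take the function $v$ associated with the piece on which $4\le s\le5$. By (\ref{Schur}) and (\ref{scale}), Lemma \ref{crosscap} applies to $G_Y$ with $3\delta$ in place of $\delta$. Let $U_Y$ be the resulting unitary.

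Define a unitary $U$ on $\ell^2(X')$ to be $U_Y$ on each chosen stretch, $1$ on the part of the tail beyond it, and $u$ everywhere else. Consider a nonzero $(x,y)$ entry of $G-\bigoplus_YG_Y$. The points $x,y$ are within $R$ of each other and do not both lie in one chosen stretch. So $U$ acts at both points as $u$, or at both points as $1$. Applying (\ref{Schur}) to these entries gives
\begin{equation}\label{UG}
\|[U,G]\|\le Const.\sqrt\delta.
\end{equation}

\medskip
\noindent\underline{Step 4}: Cutting along the spectrum of $U$.

Let $I\subset\bS$ be an open arc of length $\pi/2$. We first show that $U$ and $E_I(U)GE_I(U)$ are block diagonal for a partition of $X'$ into uniformly bounded sets.

The midpoint of $I$ is within $\pi/3$ of some $e^{2\pi ij/3}$. So $I$ has distance at least $\pi/12$ from the values of $u$ on the side of $T$ opposite corner $j$.

Each triangle of $\Sigma$ has exactly one vertex of color $j$. Group the copies of $T$ according to this vertex. Different groups meet only along sides opposite corner $j$. Pulling back by $p$, and assigning common points to any one of their groups, gives a partition of $X'$ into uniformly bounded sets. Each tail lies in one block, so $U$ is block diagonal.

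Suppose that $x,y$ lie in different blocks and $d(x,y)\le R$. Then $p(x)$ and $p(y)$ are within $R/m$ of a side opposite corner $j$. By (\ref{scale}), neither point lies in a tail and $u(x),u(y)\notin I$. So $E_I(U)$ annihilates both basis vectors. This proves that $E_I(U)GE_I(U)$ is block diagonal.

Now let $I_a$, for $0\le a\le7$, be the open arc of length $\pi/2$ centered at $e^{\pi ia/4}$. Fix continuous $\varphi_a\ge0$ vanishing outside $I_a$, with $\sum_a\varphi_a^2=1$. Let $\cC$ be the von Neumann algebra generated by $U$ and the operators $E_{I_a}(U)GE_{I_a}(U)$ with $a$ even. Define $\cD$ in the same way with $a$ odd.

The even arcs are disjoint, so their spectral projections are central in $\cC$. They split $\cC$ into five summands, each contained in a block diagonal algebra of the kind just found. Hence $\cC$ is finite and is contained in $C_u^\ast(X')$. The same is true of $\cD$ and of $\cE=\cC\cap\cD$.

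Write $f_a=\varphi_a(U)$ and $h=\sum_{a\text{ even}}f_a^2\in\cE$. By (\ref{UG}), the commutators $[f_a,G]$ tend to zero uniformly as $\delta\to0$. The same is then true of $[h,G]$ and of the errors in
\begin{gather*}
hG\approx\sum_{a\text{ even}}f_aGf_a\in\cC,\qquad (1-h)G\approx\sum_{b\text{ odd}}f_bGf_b\in\cD,\\
h(1-h)G\approx\sum_{a\text{ even},\ b\text{ odd}}f_af_bGf_af_b\in\cE.
\end{gather*}
We take $\delta\le\varepsilon$ so small that Lemma \ref{crosscap} applies in Step 3 and Proposition \ref{glue} applies here. This gives an invertible self-adjoint $G'\in C_u^\ast(X')$ with $\|G'-G\|\le\varepsilon$.

Finally, $D=\max(|K|,\varepsilon/2)^{1/2}$ is an invertible positive contraction and $K=Dg(K)D$. So $K'=DG'D$ is invertible and self-adjoint, and $\|K'-K\|\le\varepsilon+\delta\le2\varepsilon$. By Step 2, the proof is complete.
\end{proof}

\section{Winding Numbers and the Converse for Groups}\label{groups}

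The Rips complex $P_r(X)$ has a simplex for each finite subset of diameter at most $r$. Suppose that an $\bS$-valued function changes only slightly across each edge of a closed path. Its \emph{winding number} is the sum of the small changes in its argument, divided by $2\pi$.

\begin{prop}\label{obstruction}
Let $X$ have bounded geometry, and fix $r$. Suppose that for all large $k$ there are:
\begin{enumerate}[label=(\roman*)]
\item a closed edge path $\gamma_k$ in $P_r(X)$ that bounds a finite integer $2$-chain $c_k$;
\item a $1/k$-Lipschitz map $f_k$ from the vertices of $\gamma_k$ to $\bS$ with nonzero winding number.
\end{enumerate}
Suppose also that the vertices of $\gamma_k,c_k$ are at distance at least $k+l$ from those of $\gamma_l,c_l$ when $k\ne l$. Then $C^\ast(X)$ does not have real rank zero. If the paths are simple and the coefficients of the $c_k$ are uniformly bounded, then neither does $C_u^\ast(X)$.
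\end{prop}

\begin{proof}
List, with multiplicity, the directed edges of the reversed paths $\gamma_k$ and of the oriented triangles in the $c_k$. Place one basis vector at the initial vertex of each listed edge. This defines a function $\nu$, which is bounded under the additional hypotheses. It suffices to show that $\A=C_u^\ast(X,\nu)$ does not have real rank zero.

Let $V$ be the permutation that advances edges along the reversed paths and fixes the other edges. Let $V_1$ do the same around the triangles. Since $\partial c_k=\gamma_k$, there is an involution $V_2$ pairing each listed edge with an oppositely directed copy. The product $VV_1V_2$ preserves initial vertices.

So each of $V_1$, $V_2$ and $VV_1V_2$ is a direct sum of finite unitary matrices over sets of diameter at most $r$. Each is therefore an exponential in $\A$, and $[V]=0$ in $K_1(\A)$.

Let $J$ be the closed ideal generated by the operators supported over the union of the paths. Then $V\in1+J$. Suppose that $\A$ has real rank zero. Projections lift from matrix algebras over $\A/J$, so $K_1(J)\to K_1(\A)$ is injective. Hence some $V\oplus1$ is joined to $1$ by a path of invertibles $W_\tau$ in $1+M_n(J)$. By piecewise linear approximation, we may assume that, for one $R$, every $W_\tau-1$ has propagation at most $R$ and is supported within $R$ of the paths.

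For large $k$, the operator $W_\tau$ then has a finite direct summand $W_{\tau,k}$ over the $R$-neighborhood of $\gamma_k$. Extend $f_k$ to this neighborhood by using a nearest vertex of $\gamma_k$. By (\ref{Schur}), $\|[f_k,W_{\tau,k}]\|\to0$ uniformly in $\tau$. So for large $k$ the expression
\[\frac1{2\pi i}\operatorname{Tr}\log\big(f_kW_{\tau,k}f_k^{-1}W_{\tau,k}^{-1}\big)\]
is defined and continuous in $\tau$. It is an integer because the matrix has determinant $1$. It vanishes at the identity, while at $V\oplus1$ it equals the winding number of $f_k$ up to sign. This is a contradiction.
\end{proof}

\begin{lemma}\label{loops}
If a connected graph is not quasi-isometric to a tree, then for every $k$ it has a closed edge path whose vertex set admits a $1/k$-Lipschitz map to $\bS$ of winding number $1$.
\end{lemma}

\begin{proof}
By Manning's bottleneck criterion (\cite[Theorem 4.6]{Ma}), for each $L$ there is a geodesic segment through a vertex $o$ whose endpoints are also joined by a path avoiding the $L$-ball about $o$. Together these form a closed path. At a vertex of the geodesic with signed distance $a\in[-L,L]$ from $o$, put $f=-e^{i\pi a/L}$. Put $f=1$ at all other vertices of the closed path. Those vertices are at distance at least $L-|a|$ from the vertex with parameter $a$. So $f$ is $\pi/L$-Lipschitz, and it winds once.
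\end{proof}

\begin{proof}[Proof of Theorem \ref{G}]
A finitely generated group is virtually free exactly when it is quasi-isometric to a tree. In that case its asymptotic dimension is at most one, and Theorem \ref{A} applies.

Suppose that $\Gamma$ is finitely presented and not virtually free. Some $P_r(\Gamma)$ is simply connected, so the paths given by Lemma \ref{loops} bound finite integer chains in it. Translate these chains far apart. Proposition \ref{obstruction} then shows that the Roe algebra does not have real rank zero.

Now let $Z$ be the vertex set of the regular triangulation of the hyperbolic plane with vertex degree $7$. A path given by Lemma \ref{loops} is, as a $1$-cycle, a sum of simple closed paths on its own vertices. One of them has nonzero winding number, and it bounds a chain with coefficients in $\{0,\pm1\}$. After translating these far apart, Proposition \ref{obstruction} shows that $C_u^\ast(Z)$ does not have real rank zero.

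By a theorem of Bonk and Kleiner (\cite{BK}), the hyperbolic plane embeds quasi-isometrically in every hyperbolic group that is not virtually free. Let $\nu(x)$ be the size of the fiber over $x$ of the resulting map $Z\to X$. Then $\nu$ is bounded and $C_u^\ast(Z)\cong C_u^\ast(X,\nu)$, a corner of a matrix algebra over $C_u^\ast(X)$. Hence $C_u^\ast(X)$ does not have real rank zero.
\end{proof}

\end{document}
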